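# Choosing the noise in flow, diffusion and autoregressive samplers: the optimum for p-spin glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flow-based, diffusion-based and autoregressive samplers work by reversing a noising process. On $p$-spin glasses, Gaussian noise and erasures both meet a first-order transition at temperatures above the dynamical temperature $T_d$. Ghio, Dandi, Krzakala and Zdeborová asked which noising process is best, and whether any reaches $T_d$. We answer both questions for the pure $p$-spin model, $p\ge3$, by computing the smallest excess training loss per spin over all noising processes and all denoisers that use $o(N)$ gradient evaluations.

On the sphere, Gaussian noise is optimal. On the hypercube, independent bit flips are optimal among processes fixed in advance, and the optimal adaptive process refines the least certain spins. No process reaches $T_d$. For large $p$, bit flips work down to $(2+o(1))T_d$, and the factor 2 cannot be improved. Gaussian noise and erasures stop at temperatures of order at least $\sqrt{\log p}\,T_d$.

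## I. Introduction

Many generative models produce a sample by undoing a corruption in small steps. The corruption is a design choice: one may add Gaussian noise, mask coordinates or flip them [2,3], and one may let the model decide what to refine next. It is natural to ask how much this choice matters and what the best choice is.

Mean-field spin glasses allow a sharp answer. Ghio et al. [1] computed the phase diagrams of the Gaussian and erasure channels. Each channel has a tri-critical temperature $T_{\rm tri}$ below which its denoising path crosses a first-order transition. In both cases $T_{\rm tri}$ exceeds $T_d$, down to which Monte Carlo is predicted to work. They left open whether other interpolants or non-linear maps could bring $T_{\rm tri}$ down to $T_d$.

Our contributions are the following.

- We find the exact minimum of the excess training loss over all noising processes. These need not be Gaussian, linear, Markovian or coordinatewise. The lower bound is unconditional for denoisers with $o(N)$ gradient evaluations and unlimited computation.
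- We give an algorithm that approaches the minimum with a number of gradient evaluations independent of $N$.
- We prove that the minimum is positive on an interval of temperatures above $T_d$, for every $p\ge3$.
- On the hypercube, we prove that bit flips beat both channels of [1] for every $p\ge 3$, by a factor that diverges with $p$.

The resulting picture is summarized below.

| Spins | Class of processes | Optimal process | Threshold |
|---|---|---|---|
| Spherical | fixed or adaptive | Gaussian | $2/3$ for $p=3$ |
| Ising | fixed in advance | bit flips | $\sim 2T_d$ as $p\to\infty$ |
| Ising | adaptive | least certain spins first | $\sim 2T_d$ as $p\to\infty$ |

### A. Further related works

The obstruction was first described for decimation [7]. El Alaoui, Montanari and Sellke [4] showed that their Gaussian sampler for Ising models needs a unique state-evolution fixed point, and suggested changing the localization mechanism.

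The closest result is that of Huang, Montanari and Pham [5]. On the sphere, they sample in total variation above the Gaussian threshold and prove this threshold optimal within a class of generalized localization algorithms. Our lower bound covers every noising process and every denoiser within the query budget, gives the exact loss, and includes the hypercube, where the answer is different.

For random constraint satisfaction problems, Bhatt et al. [6] find that Gaussian diffusion outperforms masking. They also reach the dynamical threshold of XORSAT with an ordering computed from the whole instance, a kind of access that our model excludes.

Several of our tools have earlier sources. The reduction of gradient queries to Gaussian observations builds on [8], and our algorithm is a form of incremental message passing [9]. The loss formula is an area law in the spirit of [10]. The comparison on the sphere is the single-crossing property [12]. On the hypercube we use total positivity [14] to prove an analogue of the extremal results of information combining [13]. Appendix C.4 uses the Wasserstein continuity of entropy, an idea from [15].

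## II. Sampling with a general noising process

Let $\pi$ be uniform on the sphere of radius $\sqrt N$ or on the cube $\{\pm1\}^N$. The target is $\mu(dx)\propto e^{H(x)}\pi(dx)$.

### A. Schemes

A *scheme* produces variables $Y_1,\dots,Y_L$, from noisiest to cleanest, in arbitrary standard Borel spaces. It has a random seed $\omega$ and sees $H$ only by evaluating $\nabla H$ at points of its choice. Its *history* consists of the seed, the earlier $Y$'s and the gradients obtained so far.

At step $t$ it may evaluate more gradients. It then specifies two measurable functions of its history:

- a noising kernel $K_t(dy\,|\,x)$, where $K_L$ is the identity, so that $Y_L=x$;
- a generative kernel $Q_t(dy)$.

The scheme has *budget* $d\ge1$ if the query points of a whole run span at most $d$ dimensions. It is *oblivious* if $K_t$ depends only on $Y_1,\dots,Y_{t-1}$, and *adaptive* in general. Every forward process fixed in advance is oblivious. Confidence-based unmasking is adaptive.

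### B. The training loss

Fix $H$ and $\omega$. Let $\mathbb P$ be the law of the path when $x\sim\mu$ and $Y_t\sim K_t(\cdot|x)$. Let $\mathbb Q$ be its law when $Y_t\sim Q_t$. The *excess loss* is

$$\mathcal E=\frac1N\,\mathbb E_{H,\omega}\,\mathrm{KL}(\mathbb P\,\|\,\mathbb Q).$$

This is the usual variational training objective minus the entropy of the target, per spin. For Gaussian diffusion in continuous time, it is half the integrated excess mean-square error of the denoiser, and Gaussian flows use the same denoiser. By data processing, $N\mathcal E$ bounds the expected divergence $\mathrm{KL}(\mu\|\text{law of the output})$.

## III. Properties of Bayes-optimal denoising

A Gaussian observation of strength $s$ is $sx+\sqrt s\,g$, with $g$ standard normal. We use two standard identities [11,12]. The derivative in $s$ of the mutual information is half the minimum mean-square error (I-MMSE). For a scalar input, the derivative of that error is $-\mathbb E[\mathrm{Var}^2]$, where $\mathrm{Var}$ is the posterior variance.

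We single out a *reference channel* of strength $b\ge0$. On the sphere, where a coordinate is modelled as $\mathcal N(0,1)$, it is the Gaussian channel. On the cube, it flips a spin with probability $1/(1+e^{2b})$.

Observe one coordinate through the reference channel and through a Gaussian channel of strength $s$. Then $A_k(b,s)=\mathbb E[\mathrm{Var}^k]$ is

$$A_k=\frac1{(1+b+s)^k}\ \ \text{(sphere)},\qquad A_k=\frac{e^{-s/2}}{\cosh b}\,\mathbb E\,\mathrm{sech}^{2k-1}(b+\sqrt s\,g)\ \ \text{(cube)}.\tag{1}$$

We write $A=A_1$, so that $\partial_sA=-A_2$.

For an Ising spin, let $P_s$ be the Markov operator on $[0,1]$ that updates the squared magnetization $v$ after a Gaussian observation of strength $s$. Put $\psi_s=P_s\,\mathrm{id}$. Then $\psi_s(\tanh^2b)=1-A(b,s)$.

**Lemma 1.** *Let $s>0$.*

1. *The function $\psi_s$ is convex, and $\psi_s'\ge\psi_s'(0)>0$.*
2. *If $\phi$ is continuous and (strictly) convex on $[0,1]$, then $P_s\phi$ is a (strictly) convex function of $\psi_s$. If $\phi$ is nondecreasing, so is this function.*

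**Corollary 2.** *Suppose a scalar channel, combined with a Gaussian observation of strength $s>0$, has error $A(b,s)$. Then its $\mathbb E[\mathrm{Var}^2]$ is at least $A_2(b,s)$. On the cube, the inequality is strict unless the channel's own squared magnetization is almost surely constant.*

Both are proved in Appendix B. Among channels with a given error, the reference channel therefore responds least to further Gaussian information.

## IV. The models

Let $p\ge3$, let $G\in(\mathbb R^N)^{\otimes p}$ have independent standard normal entries, and set

$$H(x)=\lambda\langle G,x^{\otimes p}\rangle,\qquad \lambda^2=\frac{N^{1-p}}{2T^2},\qquad \xi(q)=\frac{q^p}{2T^2}.$$

For $p=3$ this is the normalization of [1]. The dynamical temperature $T_d$ is the largest $T$ at which $A(0,\xi'(q))\le1-q$ for some $q\in(0,1)$. The static critical temperature satisfies $T_K\le T_d$ [18]. We assume $T>T_K$ throughout.

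Consider a continuous path of coordinatewise channels, from useless to perfect. Its state evolution is $q\mapsto1-\mathrm{mmse}(\xi'(q))$, where $\mathrm{mmse}(s)$ is the error given the channel and a Gaussian observation of strength $s$. Its tri-critical temperature $T_{\rm tri}$ is the supremum of the $T$ at which some channel on the path has a fixed point of slope greater than 1. Such a fixed point separates two others, which is the phase coexistence studied in [1].

## V. Optimal noising processes and their phase diagram

Let $b(q)$ be the least $b\ge0$ with $A(b,\xi'(q))\le1-q$, and let $\bar b(q)=\max_{r\le q}b(r)$. Define

$$\mathcal L_{\rm obl}(T)=\frac12\int_0^1\xi''(q)\,\Big[1-q-A\big(\bar b(q),\xi'(q)\big)\Big]\,dq.\tag{2}$$

On the sphere, set $\mathcal L_{\rm ad}=\mathcal L_{\rm obl}$.

On the cube, $\mathcal L_{\rm ad}$ is given by a scalar recursion. Put $r_j=j/n$, $s_j=\xi'(r_j)$, $\sigma_j=s_j-s_{j-1}$ and $V_0=0$. For $j=1,\dots,n$, let $\hat V_j=\max(V_{j-1},a_j)$, where $a_j\ge0$ is the least number for which $q_j:=\mathbb E\hat V_j\ge r_j$. Obtain $V_j$ from $\hat V_j$ by one step of $P_{\sigma_j}$. Then

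$$\mathcal L_{\rm ad}(T)=\lim_{n\to\infty}\mathcal L_n,\qquad \mathcal L_n=\frac12\sum_{j=1}^n\sigma_j\,(q_j-r_j).\tag{3}$$

The existence of the limit is part of the theorem.

**Theorem 3 (Optimal loss).** *Let $p\ge3$ and $T>T_K$.*

1. *Every scheme with budget $d$ satisfies $\mathcal E\ge\mathcal L_{\rm ad}-C\sqrt{d/N}-o(1)$, where $C=C(p,T)$.*
2. *Every sequence of oblivious schemes with $d=o(N)$ and $\log L=o(N)$ satisfies $\liminf_N\mathcal E\ge\mathcal L_{\rm obl}$.*
3. *Algorithm 1 uses at most $2n$ gradients. As $N\to\infty$ and then $n\to\infty$, its loss tends to $\mathcal L_{\rm obl}$ in the oblivious version and to $\mathcal L_{\rm ad}$ in the adaptive version.*

The order $o(N)$ cannot be relaxed, since a scheme with $d=N$ can read all of $H$ and have zero loss.

The mechanism is as follows. The couplings carry $N\xi(1)/2+o(N)$ nats about $x$, and the loss is at least the part that the gradients fail to extract. Gradients supply a Gaussian observation of $x$, but they supply strength $\xi'(q)$ only once overlap $q$ has been reached. The best noising process keeps the error as large as this constraint allows.

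**Algorithm 1.** Write $\nu_h(dx)\propto e^{\langle h,x\rangle}\pi(dx)$ and start from $h=v_0=0$. For $j=1,\dots,n-1$:

1. Draw $x'\sim\nu_h$ and $Y_j\sim K_j(\cdot|x')$. Update $h$ so that $\nu_h$ is the posterior of $x'$.
2. Let $m=\tanh h$ on the cube and $m=(1-q_j)h$ on the sphere. With $c_j=1/(n(q_j-r_{j-1}))$ and a fresh standard Gaussian vector $g_j$, set
$$v_j=v_{j-1}+c_j(m-v_{j-1})+\sqrt{(1-c_j)/n}\;g_j.$$
3. With $\Pi_j$ the projector on the span of $v_1,\dots,v_j$, add to $h$ the vector
$$D_j=(I-\Pi_j)\big[\nabla H(v_j)-\nabla H(\Pi_{j-1}v_j)\big]+\sigma_jv_j.$$

Return $Y_n\sim\nu_h$.

*Oblivious version.* Let $b_0=0$, let $b_j$ be the least $b\ge b_{j-1}$ with $A(b,s_{j-1})\le1-r_j$, and take $q_j=1-A(b_j,s_{j-1})$. The forward process is the Gaussian or bit-flip Markov chain in which $Y_j$ has strength $b_j$.

*Adaptive version on the cube.* Take $a_j,q_j$ from (3). For each spin with $m_i^2<a_j$, where $m_i=\tanh h_i$, output a sign $y$ with probability

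$$\frac{(1+y\sqrt{a_j}\,x_i)\,(1+y\,m_i/\sqrt{a_j})}{2(1+m_ix_i)}.$$

The new magnetization is $y\sqrt{a_j}$. Other spins are left alone.

### A. Failure of every noising process above the dynamical temperature

**Theorem 4 (Thresholds).** *There are temperatures $T_{\rm ad}\le T_{\rm obl}$ such that each of $\mathcal L_{\rm ad},\mathcal L_{\rm obl}$ vanishes above its threshold and is positive below it. Moreover:*

1. *$T_{\rm ad}>T_d$, on the sphere and on the cube.*
2. *Every path of coordinatewise channels has $T_{\rm tri}\ge T_{\rm obl}$, with equality for the reference channel.*
3. *On the sphere, $T_{\rm ad}^2=T_{\rm obl}^2=2\,\frac{p-1}{p}\big(\frac{p-2}{p}\big)^{p-2}$.*

Part 2 answers the question of [1] by that paper's own criterion, with no query model. For the spherical 3-spin model, no channel improves on their value $2/3$.

### B. Outperforming Gaussian noise and erasures

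**Theorem 5 (Ising spins).** *For every $p\ge3$, the Gaussian and erasure channels satisfy $T_{\rm tri}>T_{\rm obl}$ and $T_{\rm tri}\ge\sqrt{p/(4e)}$. As $p\to\infty$,*

$$T_{\rm ad}\sim T_{\rm obl}\sim\sqrt{p/\log p}\sim2\,T_d.$$

The gain comes from the shape of the residual error. At high overlap, Gaussian noise and erasures leave a few spins completely undecided, and these respond strongly to the couplings. Bit flips spread the same error evenly over all spins.

## Conclusion

For pure $p$-spin glasses, the best noising process can be identified exactly. It is Gaussian on the sphere and not on the cube, and it always leaves a gap above $T_d$.

Three limits of these results should be kept in mind.

- The lower bounds concern the reverse process and its training loss. They do not rule out samplers such as Langevin dynamics, which do not follow a reverse process of this kind.
- The budget counts queries over the whole run. It excludes networks that read all the couplings, and autoregressive models that recompute the denoiser in $N$ independent directions.
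- Above the threshold, Algorithm 1 guarantees a relative entropy of at most $\varepsilon N$. We do not prove a total-variation or Wasserstein guarantee of the kind in [4,5].

## Appendix A: Passing to the planted model

In the planted model, $x\sim\pi$ and $G=\lambda x^{\otimes p}+W$ with $W$ standard Gaussian. The posterior of $x$ is $\mu$. We use the following result, proved in [16] for the cube and in [17] for the sphere.

*For $p\ge3$ and $T>T_K$, the total variation distance between the planted and unplanted laws of $G$ tends to zero.*

Under both laws, $M=\sup_{|v|^2=N}|H(v)|/N$ has moments bounded uniformly in $N$. The likelihood ratio of the two laws is $e^{-N\xi(1)/2}\int e^Hd\pi$, and it tends to 1 in probability. Since $\mathbb EH(x)=N\xi(1)$ in the planted model,

$$\frac1N\log\frac{d\mu}{d\pi}(x)\to\frac{\xi(1)}2\ \text{ in }L^1,\qquad I(x;G)=\frac{N\xi(1)}2+o(N).\tag{A1}$$

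It suffices to prove the lower bounds in the planted model. Indeed, let $\mathbb Q^0$ be the law of the path when $x$ is drawn from $\pi$ instead of $\mu$. Its transition kernels are Bayes predictions computed from $\pi$ and the $K_t$, so they are functions of the history. The same holds for $\frac12(\mathbb Q+\mathbb Q^0)$, which therefore defines a scheme with the same queries.

The divergence of this scheme is at most $\log2+\min\{\mathrm{KL}(\mathbb P\|\mathbb Q),2NM\}$, because $\mathrm{KL}(\mathbb P\|\mathbb Q^0)=\mathrm{KL}(\mu\|\pi)\le2NM$. By uniform integrability, its planted and unplanted losses differ by $o(1)$, uniformly over schemes.

## Appendix B: Extremal channels

*Proof of Lemma 1.* Let $t$ be the magnetization produced by the Gaussian observation from a uniform prior. Its law is symmetric. A prior magnetization $m$ reweights this law by $1+mt$, and the posterior magnetization is $(m+t)/(1+mt)$. With $v=m^2$, symmetry gives

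$$1-\psi_s(v)=\mathbb E\frac{(1-v)(1-t^2)}{1-vt^2},\qquad \psi_s'(v)=\mathbb E\frac{(1-t^2)^2}{(1-vt^2)^2}.$$

This proves part 1.

For part 2, write $v=\tanh^2b$. The posterior field has density $e^{-s/2}\frac{\cosh u}{\cosh b}$ with respect to $\mathcal N(b,s)$, which also gives (1). Its absolute value therefore has a density of the form

$$k(b,u)=c_1(b)\,c_2(u)\cosh(bu/s),\qquad c_1,c_2>0.$$

Expand $\cosh$ in its power series and apply the Cauchy–Binet formula. Generalized Vandermonde determinants are positive, so $\det[k(b_i,u_j)]>0$ for increasing positive sequences $(b_i)$ and $(u_j)$. Take $(f_1,f_2,f_3)=(1,\mathrm{id},\phi)$. Andréief's identity gives

$$\det\big[P_sf_l(\tanh^2b_i)\big]=\int_{0<u_1<u_2<u_3}\det[k(b_i,u_j)]\;\det\big[f_l(\tanh^2u_j)\big]\,du.$$

The last determinant is nonnegative for convex $\phi$ and positive for strictly convex $\phi$. The resulting sign of the left side says that $P_s\phi$ is (strictly) convex as a function of $\psi_s$. The $2\times2$ identity with $(1,\phi)$ gives monotonicity. The endpoints follow by continuity. ∎

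*Proof of Corollary 2.* On the sphere, this is Jensen's inequality. On the cube, apply Lemma 1 to $\phi(v)=(1-v)^2$, then use Jensen's inequality. ∎

## Appendix C: The lower bounds

We work in the planted model.

### 1. An information identity

Let $u_1,\dots,u_d$ be the Gram–Schmidt basis of the query points. We may assume that exactly $d$ directions are used. Let $x_k$ be the projection of $x$ on the span of $u_1,\dots,u_k$.

When $u_k$ is chosen, we reveal *block $k$*. It consists of the entries of $G$ whose second largest index equals $k$, in an orthonormal basis that begins with $u_1,\dots,u_k$. Blocks $1,\dots,k$ determine $\nabla H$ on the span. Given $x$ and the history, rotational invariance shows that block $k$ equals the corresponding block of $\lambda x^{\otimes p}$ plus standard Gaussian noise.

To fix the timing, place $d$ slots before each step. The history decides whether a slot is empty or holds a block. Let $\mathcal F$ be the current history, including blocks, and put

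$$\mathcal I=\sum_{\rm slots}I(x;\text{block}\,|\,\mathcal F).$$

The quantity $I(x;G|\mathcal F)$ starts at $I(x;G)$ and ends at 0. A block is a function of $(G,\mathcal F)$, so it lowers this quantity by $I(x;\text{block}|\mathcal F)$. The variable $Y_t$ is independent of $G$ given $(x,\mathcal F)$, so it lowers it by $I(Y_t;G|\mathcal F)$. Since $Q_t$ is a function of $\mathcal F$, the chain rule gives

$$N\mathcal E=\sum_t\mathbb E\,\mathrm{KL}\big(\mathrm{Law}(Y_t|\mathcal F,G)\,\|\,Q_t\big)\ge\sum_tI(Y_t;G|\mathcal F)=I(x;G)-\mathcal I.\tag{C1}$$

Suppose each block is replaced by a larger answer that determines it, while the scheme keeps acting on $\mathcal F$. Then $\mathcal I$ can only increase. To see this, let $\mathcal G$ be the enlarged history and $J=I(x;\mathcal G|\mathcal F)$, which starts at 0. A noising step does not increase $J$, because $Y_t$ is independent of $\mathcal G$ given $(x,\mathcal F)$. In a slot, the chain rule gives

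$$I(x;\text{block}|\mathcal F)=I(x;\text{answer}|\mathcal G)+J_{\rm before}-J_{\rm after}.$$

Summing proves the claim.

### 2. Gradients as Gaussian observations

Set $\eta=\sqrt{d/N}\le1$. The enlarged answer begins with the integer $\ell_k$ obtained by rounding $\langle x,u_k\rangle$ toward zero. Put $\hat x_k=\sum_{l\le k}\ell_lu_l$ and $\rho_k=|\hat x_k|^2/N$. Then

$$|x_k-\hat x_k|^2\le d,\qquad |x-\hat x_k|^2\le N(1-\rho_k),\tag{C2}$$

where the second bound uses $\langle x,\hat x_k\rangle\ge|\hat x_k|^2$.

Let $\Delta_k=x_k^{\otimes(p-1)}-x_{k-1}^{\otimes(p-1)}$, and define $\hat\Delta_k$ likewise from $\hat x_k$. Block $k$ can be read off from $p$ independent observations of $\lambda\Delta_k\otimes x$ in standard Gaussian noise. For an entry whose largest index first occurs in position $i$, use the $i$-th observation and place that index last. Distinct entries then use distinct noise variables.

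Write the list of these $p$ signals as $\theta_k+\theta_k'$, where $\theta_k$ uses $\hat\Delta_k$ in place of $\Delta_k$. Tensors with different $k$ have disjoint supports in the basis $(u_l)$. Hence

$$|\theta_k|^2=N\big[\xi'(\rho_k)-\xi'(\rho_{k-1})\big],$$

$$\sum_k|\theta_k'|^2=p\lambda^2N\,\big|x_d^{\otimes(p-1)}-\hat x_d^{\otimes(p-1)}\big|^2\le(p-1)^2\xi'(1)\,d.$$

With $\kappa^2=2\eta-\eta^2\ge\eta$ and fresh standard noises $g,g'$, we reveal, in this order,

$$R_k=\kappa^{-1}(\theta_k'+\eta\theta_k)+g',\qquad O_k=\theta_k+g.$$

Then $(1-\eta)O_k+\kappa R_k$ equals $\theta_k+\theta_k'$ plus standard noise, so it yields block $k$.

The data $\ell_k,R_k$ carry little information. Let $w(\ell)\propto e^{-\eta|\ell|}$ be a probability law on $\mathbb Z$. Since $\sum_k|\ell_k|\le\sqrt{dN}$,

$$\sum_k\Big[-\log w(\ell_k)+\frac{|\theta_k'+\eta\theta_k|^2}{2\kappa^2}\Big]\le d+d\log\frac3\eta+C\eta N\le C'\eta N.\tag{C3}$$

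The expectation of the left side bounds their total contribution to $\mathcal I$, by comparison with the reference laws $w$ and $\mathcal N(0,I)$.

The tensor $\hat\Delta_k$ is known when $O_k$ is revealed. So, up to independent noise that we put in the seed, $O_k$ is a Gaussian observation of $x$ of strength $\xi'(\rho_k)-\xi'(\rho_{k-1})$. We realize it by revealing the path

$$Z_s=sx+B_s,\qquad \xi'(\rho_{k-1})\le s\le\xi'(\rho_k),$$

where $B$ is a single independent Brownian motion. After the last step, continue $Z$ up to $\xi'(1)$.

For $s<\xi'(1)$, let $\mathcal G_s$ be everything revealed before $Z$ is continued beyond $s$. This is a filtration, and the increments of $B$ after $s$ are independent of $(x,\mathcal G_s)$. Define

$$e(s)=\frac1N\,\mathbb E\,\big|x-\mathbb E[x|\mathcal G_s]\big|^2.$$

When $Z$ is about to pass $\xi'(r)$, either some $\hat x_k$ with $\rho_k>r$ is known, or $x$ itself is known. By (C2),

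$$e(\xi'(r))\le1-r\qquad(0\le r<1).\tag{C4}$$

By I-MMSE, the segments of $Z$ contribute at most $\frac N2\int e$ to $\mathcal I$. Also $\xi(1)=\int_0^1\xi''(q)(1-q)\,dq$. Combining (A1), (C1) and (C3) gives

$$\mathcal E\ge\frac12\int_0^1\xi''(q)\,\big[1-q-e(\xi'(q))\big]\,dq-C\eta-o(1).\tag{C5}$$

### 3. Proof of Theorem 3, part 1

*Sphere.* For $s<s'$, take the best convex combination of $\mathbb E[x|\mathcal G_s]$ and $(Z_{s'}-Z_s)/(s'-s)$. This gives $e(s')\le(e(s)^{-1}+s'-s)^{-1}$. By (C4), for all $r\le q$,

$$e(\xi'(q))\le\Big(\frac1{1-r}-\xi'(r)+\xi'(q)\Big)^{-1}.$$

The minimum over $r$ is $A(\bar b(q),\xi'(q))$. Insert this in (C5). This also proves part 2 on the sphere.

*Cube.* Write $U\preceq V$ if $\mathbb E\phi(U)\le\mathbb E\phi(V)$ for all continuous nondecreasing convex $\phi$ on $[0,1]$. It suffices to test $\phi(v)=(v-c)_+$. Write $P_sU$ for the result of one step of $P_s$ from $U$. By Lemma 1, $P_s$ preserves $\preceq$.

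Since $m\mapsto\phi(m^2)$ is convex, extra information increases the squared magnetization in this order. Let $V(s)=\mathbb E[x_i|\mathcal G_s]^2$ with $i$ uniform. Then

$$P_{s'-s}V(s)\preceq V(s'),\qquad\mathbb EV(\xi'(r))\ge r.\tag{C6}$$

Next, suppose $U\preceq V$ and $\mathbb EV\ge r$, and let $a\ge0$ be least with $\mathbb E\max(U,a)\ge r$. We claim that $\max(U,a)\preceq V$. This is clear if $a=0$. Otherwise $\mathbb E\max(U,a)=r$. Then $\mathbb E(\max(U,a)-c)_+$ equals $\mathbb E(U-c)_+$ for $c\ge a$, and equals $r-c$ for $c<a$. Both are at most $\mathbb E(V-c)_+$.

It follows by induction that $\hat V_j\preceq V(s_j)$ for $1\le j<n$. The claim gives the case $j=1$. For the next step, use $\sigma_j\le\sigma_{j+1}$ to get

$$V_j=P_{\sigma_j}\hat V_j\preceq P_{\sigma_{j+1}}V(s_j)\preceq V(s_{j+1}),$$

and apply the claim again.

Thus $e(s)\le1-q_j$ for $s\ge s_j$. The $q_j$ are nondecreasing and $\sigma_j=O(1/n)$, so (C5) gives, for every $n$,

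$$\mathcal E\ge\mathcal L_n-O(1/n)-C\eta-o(1).\tag{C7}$$

Appendix D shows that $\mathcal L_n$ converges, which completes the proof. ∎

### 4. Proof of Theorem 3, part 2, on the cube

Fix $r<1$ and put $s_0=\xi'(r)$. Let $U$ consist of the seed and of those $Y_t,\ell_k,R_k$ that belong to $\mathcal G_{s_0}$. Then $\mathcal G_{s_0}$ is generated by $U$ and $Z_{[0,s_0]}$.

*Step 1: $U$ says little about $B$.* The scheme is oblivious, so the whole path $Y$ can be drawn in advance, independently of $B$ given $x$. The variable $U$ is a function of $\omega$, of $Y$, of the full list $(\ell_k,R_k)_{k\le d}$, and of two counters that record how many $Y_t$ and how many blocks have been reached.

Given $(x,\omega,Y,B)$ and the earlier items of the list, $\ell_k$ is deterministic and $R_k$ is Gaussian. So (C3) bounds the conditional relative entropy of the list with respect to the product reference law. Hence

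$$I(U;B\,|\,x)\le C\eta N+\log\big((L+1)(d+1)\big)=:\delta N,\qquad\delta\to0.$$

*Step 2: decoupling.* Let tildes refer to the law under which $(x,U)$ is unchanged and $B$ is independent of it. The true law has relative entropy at most $\delta N$ with respect to this one. Let $\mathsf H(s)$ and $\tilde{\mathsf H}(s)$ be the conditional entropies of $x$ given $(U,Z_{[0,s]})$ under the two laws.

The decoupled posterior is $\tilde p(x)\propto\Pr(x|U)\,e^{\langle Z_s,x\rangle}$. Put $f=-\log\tilde p(x)$. Then $\tilde{\mathbb E}f=\tilde{\mathsf H}(s)$, and the chain rule gives $0\le\mathbb Ef-\mathsf H(s)\le\delta N$.

For fixed $(x,U)$, the function $f$ is $2\sqrt N$-Lipschitz in $B_s$. Gaussian concentration and the Donsker–Varadhan inequality give $|\mathbb Ef-\tilde{\mathbb E}f|\le2N\sqrt{2s\delta}$. Therefore $\mathsf H-\tilde{\mathsf H}=o(N)$, uniformly in $s$.

Let $e_U(s)$ and $\tilde e(s)$ be the corresponding errors per spin. Both are nonincreasing. For $s\ge s_0$, I-MMSE gives $\mathsf H'=-\frac N2e_U$ and $\tilde{\mathsf H}'=-\frac N2\tilde e$. Comparing increments over $[s,s+\epsilon]$, we get, for fixed $\epsilon>0$,

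$$\tilde e(s+\epsilon)\le e_U(s)+o(1),\qquad e_U(s+\epsilon)\le\tilde e(s)+o(1).\tag{C8}$$

Also $e\le e_U$ on this range, and $e_U(s_0)\le1-r$ by (C4).

*Step 3: comparison with bit flips.* For $0<s'<s''$ we claim that

$$\tilde e(s')\le A(b,s')\quad\Longrightarrow\quad\tilde e(s'')\le A(b,s'').\tag{C9}$$

Let $v_i$ be the squared magnetization of $x_i$ given $U$ and the other coordinates of $Z_{s'}$. Under the decoupled law, these data and $x_i$ are independent of the $i$-th coordinate of $B$. With $i$ uniform, therefore,

$$1-\tilde e(s')=\mathbb E\,\psi_{s'}(v_i),\qquad 1-\tilde e(s'')\ge\mathbb E\,\psi_{s''}(v_i).$$

By Lemma 1, $\psi_{s''}=P_{s'}\psi_{s''-s'}$ is a convex nondecreasing function of $\psi_{s'}$. Jensen's inequality gives (C9).

*Step 4: conclusion.* Suppose $0\le b<b(r)$. For small $\epsilon$ we have $A(b,s_0+\epsilon)>1-r$. By (C8), the hypothesis of (C9) holds at $s'=s_0+\epsilon$ for large $N$. Applying (C9) and then (C8) gives $\limsup_Ne(s)\le A(b,s-\epsilon)$ for $s>s_0+2\epsilon$.

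Letting $\epsilon\to0$ and $b\uparrow b(r)$ yields $\limsup_Ne(s)\le A(b(r),s)$ for $s>s_0$. If $b(r)=0$, this bound follows from using $Z_s$ alone. Since $b(\cdot)$ is continuous, $\limsup_Ne(\xi'(q))\le A(\bar b(q),\xi'(q))$. Fatou's lemma in (C5) finishes the proof. ∎

## Appendix D: Analysis of Algorithm 1

We prove Theorem 3, part 3. Fix $n$ and run the algorithm along the true path $\mathbb P$ in the planted model.

### 1. State evolution

Define a scalar process by running the same updates on one coordinate $\mathsf x$, with $D_j$ replaced by a fresh Gaussian observation $\mathsf D_j$ of strength $\sigma_j$. In this process, $\mathsf m$ is the exact posterior mean, and $\mathbb E\mathsf m^2=q_j\ge r_j$ at stage $j$. In particular $c_j\le1$. We have

$$\mathbb E\,\mathsf x\mathsf v_j=r_j,\qquad\mathbb E\,\mathsf v_j\mathsf v_l=r_l\quad(l\le j).\tag{D1}$$

Indeed, assume (D1) up to $j-1$. Then $\mathsf m-\mathsf v_{j-1}$ is orthogonal to the earlier $\mathsf v_l$. Its second moment and its correlation with $\mathsf x$ both equal $q_j-r_{j-1}$. The choice of $c_j$ then gives $\mathsf v_j-\mathsf v_{j-1}$ second moment $1/n$ and correlation $1/n$ with $\mathsf x$.

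We claim that the joint empirical law of the coordinates of all vectors converges, in $W_2$ and in probability, to the law of the scalar process. Steps 1 and 2 preserve this property, because they act independently on coordinates through continuous kernels of linear growth.

For step 3, note that the limiting Gram matrix in (D1) is invertible. Hence $\Pi_{j-1}v_j=v_{j-1}+o(\sqrt N)$ and $\Pi_jx=v_j+o(\sqrt N)$.

Put $v'=\Pi_{j-1}v_j$. The vector $(I-\Pi_j)[\nabla H(v_j)-\nabla H(v')]$ involves only block $j$ of Appendix C. Given $x$ and the past, it is an isotropic Gaussian on the range of $I-\Pi_j$. Its mean and its variance per direction are

$$\Big[\xi'\big(\tfrac{\langle x,v_j\rangle}N\big)-\xi'\big(\tfrac{\langle x,v'\rangle}N\big)\Big](I-\Pi_j)x,\qquad\xi'\big(\tfrac{|v_j|^2}N\big)-\xi'\big(\tfrac{|v'|^2}N\big).$$

Thus $D_j=\sigma_jx+\sqrt{\sigma_j}\,g+o(\sqrt N)$ with $g$ fresh. This proves the claim by induction.

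### 2. The loss

Step 1 multiplies the density of $\nu_h$ by $K_j(Y_j|x)/Q_j(Y_j)$. Let $h_j$ be the field just before step 3. Telescoping gives the exact identity

$$\log\frac{d\mathbb P}{d\mathbb Q}=\log\frac{d\mu}{d\pi}(x)-\sum_{j<n}\log\frac{d\nu_{h_j+D_j}}{d\nu_{h_j}}(x).\tag{D2}$$

Divided by $N$, the $j$-th summand converges in probability to the scalar mutual information $I_j=I(\mathsf x;\mathsf D_j|\text{past})$.

On the cube, this follows from the empirical law. On the sphere, put $t=b_j+s_{j-1}$. Then $|h_j|^2/N\to t(1+t)$, and Laplace's method gives $\frac1N\log\int e^{\langle h_j,x\rangle}d\pi\to t-\frac12\log(1+t)$. The same formula at $t+\sigma_j$ gives the limit $\frac12\log\frac{1+t+\sigma_j}{1+t}=I_j$.

By Appendix A, these limits also hold in the unplanted model. The absolute value of (D2), divided by $N$, is at most $2M+2\sum_j|D_j|/\sqrt N$. This is bounded by a polynomial in $M$ and the normalized norms of finitely many Gaussian vectors, so it is uniformly integrable. Hence

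$$\mathcal E\to\frac{\xi(1)}2-\sum_{j<n}I_j.$$

In the oblivious version, $I_j=\frac12\int_{s_{j-1}}^{s_j}A(b_j,s)\,ds$. By uniform continuity on compact sets, $b_{\lfloor nq\rfloor}\to\bar b(q)$ for $q<1$. The loss therefore tends to (2).

In the adaptive version, $I_j\ge\frac12\sigma_j(1-q_{j+1})$, so the limiting loss is at most $\mathcal L_n+O(1/n)$. Applying (C7) to this scheme gives $\mathcal L_{n'}\le\mathcal L_n+O(1/n+1/n')$ for all $n,n'$. Thus $\mathcal L_n$ converges, and the loss tends to its limit. ∎

## Appendix E: Location of the thresholds

### 1. Proof of Theorem 4

*Sphere.* The loss (2) vanishes exactly when $\Gamma(q)=q/(1-q)-\xi'(q)$ is nondecreasing, that is, when $\xi''(q)(1-q)^2\le1$ for all $q$. The left side is largest at $q=(p-2)/p$, which gives part 3. At $T_d$, the function $\Gamma$ is positive near 0 and has a later zero. So $\Gamma'<0$ somewhere, and part 1 follows.

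*Cube, adaptive threshold.* The induction of Appendix C.3 shows that each $q_j$ is nondecreasing in the $\sigma$'s, which are proportional to $T^{-2}$. So $T^2\mathcal L_{\rm ad}$ is nonincreasing in $T$, and it has a threshold.

By (C6), Lemma 1 and Jensen's inequality, every scheme has $1-e(\xi'(q))\ge\psi_{\xi'(q)-\xi'(r)}(r)$ for $r\le q$. Apply (C5) to Algorithm 1. Its integrand is nonnegative by (C4), so continuity gives

$$\mathcal L_{\rm ad}(T)>0\quad\text{if}\quad\psi_{\xi'(q)-\xi'(r)}(r)>q\ \text{ for some }r<q<1.\tag{E1}$$

At $T_d$ there is $q\in(0,1)$ with $\psi_{\xi'(q)}(0)=q$. We have $\partial_s\psi_s(0)=A_2(0,s)\le1$. By Lemma 1, there is $c>0$ such that, for small $r$,

$$\psi_{\xi'(q)-\xi'(r)}(r)\ge q-\xi'(r)+cr.$$

This exceeds $q$, because $\xi'(r)=O(r^2)$. The strict inequality persists slightly above $T_d$. Hence $T_{\rm ad}>T_d$.

*Cube, oblivious threshold.* Theorem 3 gives $\mathcal L_{\rm obl}\ge\mathcal L_{\rm ad}$, so it suffices to consider $T>T_d$. There $A(b(q),\xi'(q))=1-q$, and the loss vanishes exactly when $b(\cdot)$ is nondecreasing. Differentiating gives

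$$b'(q)\,\partial_bA=S_T(q)-1,\qquad S_T(q):=\xi''(q)\,A_2\big(b(q),\xi'(q)\big).$$

Since $\partial_bA<0$, the loss vanishes exactly when $S_T\le1$ on $(0,1)$. This holds for large $T$.

The function $S_T(q)$ is nonincreasing in $T$. Indeed, for $T'>T$, regard the surplus Gaussian strength $\xi_T'(q)-\xi_{T'}'(q)$ as part of the channel, and apply Corollary 2. This gives the threshold $T_{\rm obl}$.

*Part 2.* On the sphere too, $\mathcal L_{\rm obl}=0$ is equivalent to $S_T\le1$. For $T>T_d$, the intermediate value theorem makes every $q\in(0,1)$ a fixed point for some channel on a given path. The slope there is $\xi''(q)\mathbb E[\mathrm{Var}^2]$. By Corollary 2 it is at least $S_T(q)$, with equality for the reference channel. ∎

### 2. Proof of Theorem 5

*Strict improvement.* We have $S_T(q)\le\xi''(q)(1-q)$, which is small near $q=0$ and $q=1$. By compactness, at $T=T_{\rm obl}$ some interior $q$ has $S_T(q)\ge1$. For Gaussian noise and for erasures, the squared magnetization of the channel is not constant. By Corollary 2 their slopes at $q$ exceed 1, and this persists at slightly higher temperatures.

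*Gaussian noise and erasures.* Put $\Lambda=\xi'(1)=p/(2T^2)$. Both $\mathrm{sech}^2u$ and the Gaussian density decrease in $|u|$. Chebyshev's association inequality therefore gives

$$\frac{A_2(0,s)}{A(0,s)}\ge\frac{\int\mathrm{sech}^3}{\int\mathrm{sech}}=\frac12.$$

For both channels, $\mathbb E[\mathrm{Var}^2]/\mathbb E[\mathrm{Var}]$ is a ratio of this form. So for $T>T_d$ the slope at $q$ is at least $\frac12\xi''(q)(1-q)$. At $q=(p-2)/(p-1)$ this is at least $\Lambda/(2e)$. Together with $T_{\rm tri}>T_d$, this gives $T_{\rm tri}\ge\sqrt{p/(4e)}$.

*The dynamical temperature.* We recall why $T_d$ corresponds to $\Lambda\sim2\log p$ (see [4]). Fix $0<\epsilon<1/2$. By (1), $A(0,s)=e^{-s/2+O(\log(2+s))}$.

If $\Lambda=(2+\epsilon)\log p$, then $q=1-\epsilon/(4p)$ satisfies $A(0,\xi'(q))\le1-q$ for large $p$. If $\Lambda=(2-\epsilon)\log p$, no $q$ does. For $1-q\le3\log p/p$ we have $A(0,\Lambda)>1-q$, and for the other $q$ we have $1-A(0,\xi'(q))\le\xi'(q)<q$.

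*Two estimates.* From (1), for $0\le\theta\le2k-1$,

$$A_k(b,s)\le4^k\exp\Big(-(1+\theta)b+\frac{\theta^2-1}2\,s\Big),\qquad A(b,s)\ge\frac12e^{-2\max(b,s)}.\tag{E2}$$

The first bound uses $\mathrm{sech}^{2k-1}u\le2^{2k-1}e^{-\theta u}$. The second uses $\mathrm{sech}\,u\ge e^{-u}\mathbf 1_{u\ge0}$ when $b\ge s$, and monotonicity in $b$ otherwise.

*Bit flips succeed at $\Lambda=(\frac12-\epsilon)\log p$.* Here $T>T_d$. If $1-q>3\log p/p$, then $S_T(q)\le\xi''(q)<1$ for large $p$. Otherwise, since $\xi'(q)\le\Lambda$, the second bound in (E2) forces $b(q)\ge(\frac12-o(1))\log p$. The first bound with $k=2$ and $\theta=1+\epsilon$ gives

$$S_T(q)\le p\Lambda\cdot p^{-1-\frac34\epsilon^2+o(1)}<1,$$

uniformly in $q$. Thus $\mathcal L_{\rm obl}=0$.

*Every process fails at $\Lambda=(\frac12+\epsilon)\log p$.* Choose $r$ with $\xi'(r)=1$, so that $1-r\le(\log\Lambda)/(p-1)$. Writing $r=\tanh^2b$ gives $b\ge(\frac12-o(1))\log p$. Choose $q=1-\epsilon/(4p)$, so that $q>r$ and $\xi'(q)\ge(\frac12+\frac34\epsilon)\log p$. The first bound in (E2) with $k=1$ and $\theta=1-\epsilon$ gives

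$$1-\psi_{\xi'(q)-1}(r)=A(b,\xi'(q)-1)\le p^{-1-\frac14\epsilon^2+o(1)}<1-q.$$

By (E1), $\mathcal L_{\rm ad}>0$. Both thresholds therefore correspond to $\Lambda\sim\frac12\log p$, that is, to $T\sim\sqrt{p/\log p}\sim2T_d$. ∎
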